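# Universal geometric graphs of almost linear size for all planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frati, Hoffmann and Tóth constructed a geometric graph with $O(n\log n)$ edges that contains a crossing-free copy of every $n$-vertex forest. They asked how many edges are needed for all planar graphs. The best upper bound so far is $n^{2+o(1)}$. We prove that $n\cdot 2^{O(\sqrt{\log n\log\log n})}$ edges suffice, even if the planar embedding is prescribed, so the answer is $n^{1+o(1)}$. We also determine the exponent in their question on convex hosts: a convex geometric graph on exactly $n$ vertices that is universal for $n$-vertex trees needs $n^{2-o(1)}$ edges.

## 1. Introduction

A *geometric graph* has distinct points of the plane as vertices and straight segments as edges, with no vertex in the interior of an edge. It is *universal* for a class of graphs if it contains a crossing-free copy of every member. It is *convex* if its vertices are in convex position. We write $\log$ for the binary logarithm.

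### Previous results

Frati, Hoffmann and Tóth [9] constructed a geometric graph with $n$ vertices and $O(n\log n)$ edges that is universal for $n$-vertex forests. This matches the $\Omega(n\log n)$ lower bound of Chung and Graham [4]. For all planar graphs they noted the bound $O(n^4)$ and asked for the true order. They also asked about planar graphs of bounded degree and about trees with a prescribed embedding.

To my knowledge, the best bounds for these classes still come from taking the complete graph on a universal point set.

- Gordon [10] recently constructed universal point sets of size $n\cdot2^{O(\sqrt{\log n})}$ for planar graphs. This gives $n^2\cdot 2^{O(\sqrt{\log n})}$ edges.
- Point sets of linear size give $O(n^2)$ edges for outerplanar graphs (see [9]) and for bipartite or subcubic planar graphs [6].

More is known if crossings are ignored. For trees and hosts with $n$ vertices, the optimum is $(1+o(1))n\ln n$ edges [11]. For planar graphs, Esperet, Joret and Morin [5] obtained $n\cdot 2^{O(\sqrt{\log n\log\log n})}$ edges.

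### New results

We attain the bound of [5] in the geometric setting.

**Theorem 1.** For every $n\ge3$ there is a geometric graph with at most
$$n\cdot 2^{O(\sqrt{\log n\log\log n})}$$
vertices and edges that is universal for $n$-vertex planar graphs. Moreover, every $n$-vertex plane graph has a copy in it with the given rotation system and outer face.

This extends the main theorem of [9] from forests to all planar graphs, at the cost of a factor $n^{o(1)}$. It lowers the exponent for planar graphs from $2$ to the optimal value $1$. Some extra vertices are unavoidable, since a universal point set needs at least $(1.293-o(1))n$ points [14]. Whether $O(n\log n)$ edges suffice remains open.

It is also shown in [9] that a convex host on exactly $n$ vertices needs $\Omega_h(n^{2-1/h})$ edges, for every $h$, to be universal for outerplanar graphs. For trees the problem was left open between $\Omega(n\log n)$ and $O(n^2)$.

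**Theorem 2.**

(a) There is a convex geometric graph with $n\cdot 2^{O(\sqrt{\log n\log\log n})}$ vertices and edges that is universal for $n$-vertex outerplanar graphs.

(b) For each fixed integer $h\ge1$, every convex geometric graph on exactly $n$ vertices that is universal for $n$-vertex trees has $\Omega_h(n^{2-1/h})$ edges.

Both upper bounds follow from a theorem on ordered graphs. A *two-page graph* has linearly ordered vertices, and each edge is designated *top* or *bottom*. No two edges $xy,x'y'$ of the same kind may cross, that is, satisfy $x<x'<y<y'$.

**Theorem 3.** For every $m\geq 3$ there are a finite linearly ordered set $L$ and a set $\mathcal F\subseteq L^4$ of size at most $m\cdot2^{O(\sqrt{\log m\log\log m})}$ with the following property. Let $H$ be a two-page graph with at most $m$ edges, and let $x\leftrightarrow x^*$ be a perfect matching of $H$ consisting of top edges. Then there is a strictly increasing map $\lambda:V(H)\to L$ such that
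$$(\lambda(x^*),\lambda(x),\lambda(y),\lambda(y^*))\in\mathcal F\quad\text{whenever $x$ and $y$ are adjacent.}$$

### Method and credit

Section 2 deduces Theorem 1 from Theorem 3. The drawing used there is that of Bannister, Cheng, Devanny and Eppstein [1], described by nested intervals as in [10]. The associated two-page structure is familiar from orderly spanning trees [3].

The main work is Theorem 3. A label consists of about $\log m/\log K$ digits, each from an alphabet of size $K\operatorname{polylog}m$. For each edge, at all but ten positions, the four relevant digits *together* have only $K\operatorname{polylog}m$ possibilities. To compute a digit, we follow top and bottom edges alternately and add up the positions visited. These sums are gradually rounded to zero along the walk, so the total changes by only a bounded number of signed powers of two in each step.

Several ingredients adapt known ideas. The markers in Lemma 5 follow Krieger's marker lemma [12], with a colour reduction in the style of Linial [13]. The gradual rounding and the splitting in Lemma 7 are inspired by fractional cascading [2]. Representing an interval by its highest point in a binary search tree is used in [5].

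## 2. Theorem 3 implies Theorem 1

By adding edges, we may assume that the given plane graph $G$ is a triangulation. We use a canonical ordering [8]. This is an ordering $v_1,\dots,v_n$ of the vertices, with outer face $v_1,v_2,v_n$ in counterclockwise order, that has the following property. Start with the path $(v_1,v_2)$, called the *contour*. For each $k\ge3$, the earlier neighbours of $v_k$ form a subpath $c_p,\dots,c_q$ of the current contour, with $p<q$. The next contour is obtained by replacing this subpath by $c_p,v_k,c_q$.

### The two-page graph

The graph $H$ has two vertices $a_v,b_v$ for each $v\in V(G)$. Start with the order $a_{v_1}<a_{v_2}<b_{v_2}<b_{v_1}$, and call $v_1$ the *parent* of $v_2$. When $v=v_k$ is added:

- insert $a_v,b_v$ immediately after $a_{c_p}$, and call $c_p$ the parent of $v$;
- add the bottom edges $b_va_{c_i}$ for $p<i\le q$.

The top edges are all $a_vb_v$, which form the perfect matching, and all $a_vb_u$ with $v$ the parent of $u$. Thus $H$ has at most $4n$ edges.

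The intervals $[a_v,b_v]$ are pairwise nested or disjoint, and containment is the ancestor relation. Suppose that two top edges cross, say $a_v<a_{v'}<b_u<b_{u'}$. Then $v'$ is a proper descendant of $v$ and a proper ancestor of $u$. This is impossible, because $v$ is $u$ or its parent.

For the bottom edges we maintain an invariant: the $a$-vertices of the contour occur in contour order, and none lies strictly between the ends of a bottom edge. An old bottom edge passing over the new vertex $b_v$ would also pass over $a_{c_p}$. Hence no end of a new bottom edge lies strictly between the ends of an old one, and no crossing arises. The new edges pass over no $a$-vertex of the new contour, so the invariant persists.

So $H$ is a two-page graph. Every edge $uv$ of $G$ with $b_u<b_v$ gives the edge $b_ua_v$ of $H$. Either $v$ is the parent of $u$, or this is a bottom edge and $b_u<a_v$.

### The host

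Apply Theorem 3 with $m=4n$. Identify $L$ with $\{1,\dots,Q-1\}$ and put $\pi(i,j)=(i,Q^{-j})$. For each $(i,j,i',j')\in\mathcal F$ with $(i,j)\ne(i',j')$, take the segment from $\pi(i,j)$ to $\pi(i',j')$, together with its ends.

Draw $v\in V(G)$ at $\pi(\lambda(a_v),\lambda(b_v))$. Every edge of $G$ is then a segment of the host. The vertices of $G$ have distinct integer abscissae, and any two of their heights differ by a factor of at least $Q$.

Suppose that the segments of two vertex-disjoint edges $uv$ and $u'v'$ meet. Name the ends so that $b_u<b_v$, $b_{u'}<b_{v'}$ and $b_{u'}<b_u$. Thus $u'$ is the highest of the four points.

The common point is no higher than $u$, so $b_u<b_{v'}$. Write this point as $(1-t)v'+tu'$. Comparing heights gives $t\le1/Q$, so its abscissa differs from that of $v'$ by less than $1$. Therefore $a_{v'}$ lies strictly between $a_u$ and $a_v$. There are two cases.

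- If $v$ is the parent of $u$, then $a_v<a_{v'}<a_u<b_u<b_{v'}$. So $v'$ is a proper descendant of $v$ and a proper ancestor of $u$, which is impossible.
- Otherwise $a_u<a_{v'}<a_v$. Since $b_u<b_{v'}$ and the intervals are nested or disjoint, we have $b_u<a_{v'}$. Then $b_{u'}<b_u<a_{v'}<a_v$, so two bottom edges cross. This is also impossible.

Perturb the host vertices so that no three are collinear, keeping disjoint segments disjoint and preserving all strict inequalities between coordinates. The host is now a geometric graph, and all the drawings above are crossing-free.

In the drawing of $G$, the vertex $v_1$ is leftmost, $v_2$ is rightmost and $v_n$ is highest. So they bound the outer face, in counterclockwise order. The embedding of a triangulation is determined by its oriented outer face. This proves Theorem 1. ∎

## 3. Two lemmas on sequences

In this section $s$ and $K$ are positive integers with
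$$U:=120Ks^2<2^s .$$
An integer is *$k$-sparse* if it is a sum of at most $k$ terms $\pm2^i$ with $0\le i\le s$. There are at most $(2s+3)^k$ such integers. For sets of numbers, $A<B$ means that $a<b$ for all $a\in A$ and $b\in B$.

For integers $0\le t<2^s$ and $j\ge0$, put
$$[t]_j=2^j\lfloor t/2^j\rfloor .$$
This is nondecreasing in $t$. It equals $t$ for $j=0$ and vanishes for $j\ge s$. The difference $[t]_j-[t]_{j+1}$ is $1$-sparse.

**Lemma 4.** Let $M\ge1$ be an integer with $8M<2^s$, and let $\Sigma\subseteq\{0,\dots,M\}^2$ be a chain in the coordinatewise order. There are nonempty sets of integers $\Phi(0)<\dots<\Phi(M)$ in $[0,48sM]$ such that, for every $(i,j)\in\Sigma$, some $t\in\Phi(i)$ and $t'\in\Phi(j)$ have a $4$-sparse difference.

*Proof.* Pairs with $i=j$ impose no condition. List the other pairs in increasing order as $(i_\nu,j_\nu)$, $\nu=1,2,\dots$. There are at most $2M+1$ of them. With $\varepsilon=1/(2M+2)$, join the real numbers $i_\nu+\nu\varepsilon$ and $j_\nu+\nu\varepsilon$ by an *arc*. All arc ends are distinct. Both ends increase with $\nu$, so no arc is nested in another. Let $V$ consist of the arc ends and $0,\dots,M$. Then $|V|\le8M$.

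Partition $V$ from left to right into layers $V_0,V_1,\dots$, each as long as possible without containing both ends of an arc. If $V_k$ is not the last layer, then $V_k$ together with the next point contains an arc. An arc jumping over $V_k$ would have this arc nested in it. Hence every arc joins consecutive layers, and the arcs between two layers preserve order. Layer by layer, we can therefore define $g:V\to\mathbb R$ that is strictly increasing on each layer and equal at the two ends of each arc.

Group the layer indices into *bands* $\{\beta s,\dots,\beta s+s-1\}$. Let $n_\beta$ be the number of points in the layers of band $\beta$, and let $f_\beta(t)$ count those among them with $g$-value at most $t$. For $x\in V_k$ put
$$\psi(x)=\sum_\beta\,[f_\beta(g(x))]_{\operatorname{dist}(k,\beta)},$$
where $\operatorname{dist}(k,\beta)$ is the distance from $k$ to band $\beta$.

If $k$ lies in band $\beta$, only the bands $\beta-1,\beta,\beta+1$ contribute. All terms are nondecreasing on $V_k$, and the term of $\beta$ is strictly increasing. Let $\ell_k\le2^s$ be the least power of two exceeding $n_{\beta-1}+n_\beta+n_{\beta+1}$. Then $0\le\psi<\ell_k$ on $V_k$, so
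$$\varphi(x)=\ell_0+\dots+\ell_{k-1}+\psi(x)\qquad(x\in V_k)$$
is strictly increasing on $V$. Its values are at most $\sum_k\ell_k\le6s|V|\le48sM$.

Consider an arc from $x\in V_k$ to $y\in V_{k+1}$. Only bands meeting $[k-s+1,k+s]$ contribute to $\psi(x)$ or $\psi(y)$, and there are at most three of them. Since $g(x)=g(y)$, each contributes a $1$-sparse difference. So $\varphi(y)-\varphi(x)=\ell_k+\psi(y)-\psi(x)$ is $4$-sparse. Take $\Phi(i)=\{\varphi(x):x\in V,\ \lfloor x\rfloor=i\}$. ∎

Fix an ordered alphabet with at most $2^s$ letters. A *track* is a sequence $\omega=(w_k,z_k)_{k\in\mathbb Z}$ of letters $w_k$ and numbers $z_k\in\{0,\dots,2K\}$. Its shift $\theta\omega$ is given by $(\theta\omega)_k=\omega_{k-1}$.

A set $\Omega$ of tracks is *ordered* if the following holds. Whenever two members have the same letters on an interval $J\ni0$, their numbers satisfy either $z_k\le z'_k$ for all $k\in J$, or $z_k\ge z'_k$ for all $k\in J$.

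**Lemma 5.** There is an integer $r=s^{O(1)}$, depending only on $s$, with the following property. For every ordered set $\Omega$, one can assign to every track $\omega$ (in $\Omega$ or not) a nonempty set $F(\omega)\subseteq\{0,\dots,U\}$ such that:

- **(F1)** $F(\omega)$ depends only on the restriction of $\omega$ to $[-r,r]$.
- **(F2)** If $w_k=w_k'$ and $z_k\le z'_k$ for $|k|\le r$, and $z_0<z_0'$, then $F(\omega)<F(\omega')$.
- **(F3)** If $\omega\in\Omega$, then some $t\in F(\omega)$ and $t'\in F(\theta\omega)$ have an $8$-sparse difference.

*Proof.* The *window* of a position $i$ is the word $w_{i-2s}\cdots w_{i+2s}$. Call $i$ *periodic* if its window has a period at most $s$, and *aperiodic* otherwise. We define $F$ as a sum of two terms, one for each kind of position.

*Markers.* Encode the window of $i$ as an integer $0\le c_i<2^{5s^2}$. Two distinct aperiodic positions at distance at most $s$ have different windows, since otherwise their distance would be a period.

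For aperiodic $i$, consider the product of $|c_i-c_{i'}|$ over all aperiodic $i'$ with $0<|i-i'|\le s$. It is a positive integer at most $2^{10s^3}$. The least prime $p_i$ not dividing it is therefore among the first $10s^3+1$ primes. Colour $i$ with $(p_i,\ c_i\bmod p_i)$. There are $s^{O(1)}$ possible colours, and distinct aperiodic positions at distance at most $s$ get different colours.

Process the colours in a fixed order. Make an aperiodic position a *marker* if no marker chosen earlier is within distance $s$. Then markers are more than $s$ apart, and every aperiodic position is within distance $s$ of a marker. The rule commutes with shifts. Whether $i$ is a marker depends only on the letters within distance $s^{O(1)}$ of $i$.

*The aperiodic term.* Put
$$F_1(\omega)=\sum_{\text{markers }\mu}\Big[\sum_{|k-\mu|\le s}z_k\Big]_{\max(0,\,|\mu|-s)} .$$
Each inner sum is at most $6Ks$. Only the markers of $\omega$ in $[-2s,2s-1]$ contribute to $F_1(\omega)$ or $F_1(\theta\omega)$, and there are at most four of them. Hence $F_1(\omega)\le24Ks$, and $F_1(\omega)-F_1(\theta\omega)$ is $4$-sparse.

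*Periodic positions.* The Fine–Wilf theorem [7] implies that a word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$. If two periodic positions are at distance at most $2s$, their windows share more than $2s$ letters. So the two windows have the same least period, and their union has this period too. In particular, all positions between the two are periodic. Thus:

$(*)$ An aperiodic position cannot have periodic positions within distance $s$ on both sides.

Let $i$ be periodic, with least period $q$. The factors of length $q$ of its window are the $q$ distinct rotations of one word. Let $u(i)$ be the lexicographically least of them. Let $T(i)$ be the unique interval of $q$ positions that contains $i$ and spells $u(i)$.

For each word $u$ of length $q\le s$, let $\Sigma_u$ be the set of pairs
$$\Big(\sum_{k=-q}^{-1}z_k,\ \sum_{k=0}^{q-1}z_k\Big)$$
over all tracks in $\Omega$ with $w_{-q}\cdots w_{q-1}=uu$. This is a chain, because $\Omega$ is ordered. Lemma 4 with $M=2Ks$ gives sets $\Phi_u(0)<\dots<\Phi_u(M)$ in $[0,96Ks^2]$. For a periodic position $i$ of any track, put
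$$Y_i=\Phi_{u(i)}\Big(\sum_{k\in T(i)}z_k\Big).$$

*The periodic term.* If $0$ is periodic, put $F_2(\omega)=Y_0$. If $0$ is aperiodic and has a periodic position within distance $s$, let $i$ be the nearest one, which is unique by $(*)$, and put $F_2(\omega)=\{[\min Y_i]_{|i|}\}$. Otherwise put $F_2(\omega)=\{0\}$.

Define
$$F(\omega)=\{F_1(\omega)+t:\ t\in F_2(\omega)\}\subseteq\{0,\dots,U\}.$$
Choose $r=s^{O(1)}$ so that the whole construction inspects only positions in $[-r,r]$. This gives (F1).

For (F2), the two tracks have the same relevant markers, periodic positions, words $u(i)$ and intervals $T(i)$. Thus $F_1(\omega)\le F_1(\omega')$. If $0$ is periodic, then $F_2(\omega)<F_2(\omega')$, because $0\in T(0)$. If $0$ is aperiodic, then a marker within distance $s$ gives $F_1(\omega)<F_1(\omega')$, while $F_2(\omega)$ and $F_2(\omega')$ are singletons in nondecreasing order.

For (F3), note that $F_2(\theta\omega)$ is obtained by applying the definition at position $-1$ of $\omega$. It suffices to find elements of $F_2(\omega)$ and $F_2(\theta\omega)$ with a $4$-sparse difference.

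- Suppose that $-1$ and $0$ are both periodic. If $T(-1)=T(0)$, the two sets are equal. Otherwise $T(-1)=[-q,-1]$ and $T(0)=[0,q-1]$ spell the same word $u$. Their sums form a pair in $\Sigma_u$, and Lemma 4 applies.
- Suppose that exactly one of them, $i$, is periodic. Take $\min Y_i$ and $[\min Y_i]_1$.
- Suppose that neither is periodic. If neither has a periodic position within distance $s-1$, both sets are $\{0\}$. Otherwise, by $(*)$, they have the same nearest periodic position, at distances that differ by one. The difference is then $1$-sparse. ∎

## 4. Partitions of a two-page matching

Consider a two-page graph in which every vertex has degree one. Call its vertices *ports* and its edges *chords*. The ports are consecutive integers, and there are at most $N$ of them. A port is top or bottom according to its chord.

Let $P$ be a partition of the ports into intervals, called *blocks*. A chord and its two ports are *active* if the ports lie in different blocks.

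For a port $x$, take the last active top port that is at most $x$ and lies in the block of $x$. Let $\sigma x$ be the other end of its chord. If there is no such port, put $\sigma x=\bot$. Define $\tau x$ in the same way using bottom ports. The symbol $\bot$ is treated as lying in a block of its own, not counted in $|P|$, and $\sigma\bot=\tau\bot=\bot$.

Top chords do not cross. So for distinct blocks $B$ and $B'$, the top ports of $B$ with partners in $B'$ are consecutive among the active top ports of $B$, and their partners occur in reverse order. Call the nonempty sets $\{x\in B:\sigma x\in B'\}$, allowing $B'=\{\bot\}$, the *$\sigma$-pieces*. We obtain:

$(**)$ The $\sigma$-pieces are intervals. On each piece not mapped to $\bot$, the map $\sigma$ is nonincreasing, and the images of distinct such pieces have disjoint convex hulls. The same holds for $\tau$.

The *walk* of a port $x$ is the sequence $(x_t)_{t\in\mathbb Z}$ obtained by applying the two maps alternately:
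$$\dots,\quad x_{-2}=\sigma\tau x,\quad x_{-1}=\tau x,\quad x_0=x,\quad x_1=\sigma x,\quad x_2=\tau\sigma x,\quad\dots$$
The ends of an active top chord are exchanged by $\sigma$, and those of an active bottom chord by $\tau$. So for an active chord $xy$ and all $t$,
$$y_t=x_{1-t}\ \text{ if $xy$ is top},\qquad y_t=x_{-1-t}\ \text{ if $xy$ is bottom}.\tag{1}$$

Ports $x,y$ *agree at $t$* if $x_t$ and $y_t$ lie in the same block. Fix an integer $R\ge1$. The *cells* of $P$ are the classes of ports that agree at all $t\in[-R,R]$. A *cut* is a pair $x,x+1$ lying in the same block but in different cells.

**Lemma 6.**

(a) Suppose that $x\le y$ agree on an interval $J\ni0$. Then for each $t\in J$, either $x_t=y_t=\bot$ or $(-1)^tx_t\le(-1)^ty_t$. All ports between $x$ and $y$ agree with them on $J$. In particular, cells are intervals.

(b) $P$ has at most $8R|P|$ cuts.

(c) Let $P'$ be a partition into intervals that refines $P$, and let $x,y$ lie in one cell of $P'$. Then their $P$-walks lie in the same block of $P'$ at each time $|t|\le R$. In particular, $x$ and $y$ lie in one cell of $P$.

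*Proof.* Part (a) follows from $(**)$ by induction on $|t|$.

(b) Join two blocks if a top chord connects them. This simple graph is outerplanar, so it has at most $2|P|$ edges. A block of degree $k$ has at most $k+1$ $\sigma$-pieces. Hence there are at most $4|P|$ boundaries between consecutive $\sigma$-pieces within blocks, and likewise for $\tau$. Regard these boundaries as half-integers.

Fix $t\ge0$. For each pair $x,x+1$ that agrees on $[0,t]$, let $O_t(x)$ be the open real interval between $x_t$ and $(x+1)_t$. It is empty if these are equal.

For fixed $t$, these intervals are pairwise disjoint. This is clear for $t=0$. For the induction step, a pair that also agrees at $t+1$ has both ends of $O_t(x)$ in one piece. By $(**)$, disjointness is preserved both for two intervals in the same piece and for two intervals in different pieces.

If the pair agrees on $[0,t]$ but not at $t+1$, then $O_t(x)$ contains a piece boundary. So there are at most $4|P|$ such pairs. Summing over $0\le t<R$, and treating negative times in the same way, proves (b).

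(c) Write $\sigma'$ for the map defined by $P'$. We show that, moving away from time $0$, the two $P$-walks follow the respective $P'$-walks until they merge with each other. Once merged they stay merged, so this proves the claim.

Consider a $\sigma$-step from ports $u\le v$ in one $P'$-block, where $\sigma'u$ and $\sigma'v$ also lie in one $P'$-block. If $(u,v]$ contains no $P$-active top port, then $\sigma u=\sigma v$ and the walks merge.

Otherwise $\sigma'v\neq\bot$, because $P$-active ports are $P'$-active. Hence also $\sigma'u\ne\bot$. Let $\bar u\le u$ and $\bar v\le v$ be the ports used to define $\sigma'u$ and $\sigma'v$. All $P'$-active top ports in $[\bar u,\bar v]$ have their partners in one $P'$-block. One of them is $P$-active, so all of them are. Therefore $\sigma u=\sigma'u$ and $\sigma v=\sigma'v$. The argument for $\tau$ is the same. ∎

**Lemma 7.** Let $K\ge8$ and $d$ be integers with $(K/4)^d\ge N$. There are partitions $P_0,\dots,P_d$ into intervals such that $P_0$ consists of singletons and $P_d$ has one block. For $j\ge1$, each block of $P_j$ is a union of at most $K$ blocks of $P_{j-1}$ and contains at most $32Rj$ cuts of $P_j$.

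*Proof.* The partition $P_0$ has no cuts. Given $P_{j-1}$, call its blocks *sub-blocks*. Group them into $b=\lceil|P_{j-1}|/K\rceil$ blocks, each consisting of at most $K$ consecutive sub-blocks.

While some block contains more than $32Rj$ cuts of the current partition, split it after the shortest initial union of sub-blocks that contains at least $16R$ cuts. By Lemma 6(c), a sub-block contains at most $32R(j-1)$ current cuts. So the first part contains at most $16R+32R(j-1)$ cuts. At most one cut lies between the two parts, so the second part also contains at least $16R$ cuts. By Lemma 6(c) again, cuts inside blocks remain cuts after a split.

The process stops, because sub-blocks are never split. Let $P_j$ be the result. Every block produced by a split contains at least $16R$ cuts. Lemma 6(b) gives $16R(|P_j|-b)\le8R|P_j|$, so $|P_j|\le2b$.

If $b=1$, there are no active chords and no cuts, so no split occurs. Hence $|P_j|\le\max(1,4|P_{j-1}|/K)$ in all cases, and $|P_d|=1$. ∎

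## 5. Proof of Theorem 3

We may assume that $m$ is large. Put
$$N=2m,\qquad s=3\lceil\log N\rceil,\qquad K=2^{\lceil\sqrt{\log N\log\log N}\rceil}.$$
Then $K\ge8$, $U=120Ks^2<2^s$ and $(N+1)^2\le2^s$. Let $d$ be the least integer with $(K/4)^d\ge N$. Take $r$ from Lemma 5, and put $R=2r+1$ and $C=32Rd+1$. All these parameters depend only on $m$, and $C=s^{O(1)}$.

Replace each vertex $x$ of $H$ by an interval of ports, its *cluster*, with one port for each incident edge. Within a cluster, order the ports of each page as follows: first the edges going left, from shortest to longest, and then the edges going right, from longest to shortest. This gives a two-page matching with at most $N$ ports. The *representative* $\hat x$ of $x$ is its port on the edge $xx^*$.

Take the partitions of Lemma 7. Every block of every $P_j$ contains at most $C$ cells of $P_j$.

### 5.1 Coordinates at one level

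Fix a level $j\in\{1,\dots,d\}$. Blocks, cells, cuts, walks and active chords now refer to $P_j$. The blocks and cells of $P_{j-1}$ are called *sub-blocks* and *sub-cells*.

**Lemma 8.** One can assign to each port $x$ a nonempty set of integers $I(x)\subseteq[-U,U]$ such that:

- **(I1)** If $x,y$ lie in one sub-cell, then $I(x)=I(y)$.
- **(I2)** If $x<y$ lie in one cell but in different sub-blocks, then $I(x)<I(y)$.
- **(I3)** If $xy$ is an active top chord, then $I(y)=-I(x)$.
- **(I4)** If $xy$ is an active bottom chord, then some $t\in I(x)$ and $t'\in I(y)$ have a $16$-sparse sum.

*Proof.* Let $B(x)$ be the block of $x$. Let $\rho(x)\in\{0,\dots,K-1\}$ be the position of the sub-block of $x$ within $B(x)$, counted from the left, and put $\rho(\bot)=0$. A sequence $(\xi_t)_{t\in\mathbb Z}$ of ports and symbols $\bot$ defines a track by
$$w_k=(B(\xi_{2k}),B(\xi_{2k+1})),\qquad z_k=K+\rho(\xi_{2k})-\rho(\xi_{2k+1}).$$
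Let $\omega^+(x)$ be the track of $(x_t)_t$, and let $\omega^-(x)$ be the track of $(x_{1-t})_t$. By Lemma 6(a), the set $\Omega$ of all tracks $\omega^+(x)$ is ordered. Take $F$ from Lemma 5 and put
$$I(x)=\{a-b:\ a\in F(\omega^+(x)),\ b\in F(\omega^-(x))\}.$$

By (F1), $I(x)$ depends only on the sub-blocks of $x_t$ for $|t|\le R$. So Lemma 6(c) gives (I1).

In the situation of (I2), pass from $x$ to $y$. On $[-r,r]$ the letters of both tracks are unchanged. By Lemma 6(a), the numbers of $\omega^+$ weakly increase there, and those of $\omega^-$ weakly decrease. Both changes are strict at position $0$, because $\rho(x)<\rho(y)$. So (F2) gives (I2).

For an active top chord, (1) gives $\omega^+(y)=\omega^-(x)$ and $\omega^-(y)=\omega^+(x)$. This proves (I3).

For an active bottom chord, (1) gives $\omega^-(y)=\theta\omega^+(x)$ and $\omega^-(x)=\theta\omega^+(y)$. By (F3) there are
$$a\in F(\omega^+(x)),\quad a'\in F(\omega^-(y)),\quad b\in F(\omega^+(y)),\quad b'\in F(\omega^-(x))$$
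such that $a-a'$ and $b-b'$ are $8$-sparse. Then $t=a-b'$ and $t'=b-a'$ satisfy (I4). ∎

### 5.2 Digits and labels

Call a sub-block *special* if it contains a cut, or if it contains the representative of a cluster that is not contained in one block. A block meets at most two such clusters, so it has at most $C+1$ special sub-blocks.

Call a sub-block *frozen* if it is special or is joined to a special sub-block by an active top chord. In any partition, the cell of an active top port determines the block of its partner. So top chords join each block to at most $C$ other blocks, and each sub-block to at most $C$ other sub-blocks. Hence a block has at most $(C+1)(C^2+1)$ frozen sub-blocks.

Divide each block before and after every frozen sub-block, and at every cut lying between two sub-blocks. This gives at most
$$\kappa=C+2(C+1)(C^2+1)=s^{O(1)}$$
parts, which we number from left to right. Each part is either a single frozen sub-block or a union of unfrozen sub-blocks within one cell.

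We give each sub-block $D$ a *value*. Let $J(D)$ be the smallest integer interval containing $I(x)$ for all $x\in D$. If $D$ is frozen or $0\in J(D)$, the value is $0$. Otherwise it is the element of $J(D)$ divisible by the highest power of two.

In the latter case, if the value $v$ is an odd multiple of $2^i$, then $v\pm2^i\notin J(D)$. So $|t-v|<2^i$ for all $t\in J(D)$. Define
$$\operatorname{Rnd}(t)=\{0\}\cup\{2^i\lfloor t/2^i\rfloor,\ 2^i\lceil t/2^i\rceil:\ 0\le i\le s\}.$$
In all cases we obtain:
$$\text{the value of the sub-block of $x$ lies in }\operatorname{Rnd}(t)\text{ for every }t\in I(x).\tag{2}$$

The *digit* $\delta_j(x)$ of a port $x$ is the pair (part number, value) of its sub-block. It lies in the lexicographically ordered set
$$\Delta=\{1,\dots,\kappa\}\times\{-U,\dots,U\}.$$
By (I2), digits strictly increase along the sub-blocks of each block.

Let $L=\Delta^d$, ordered lexicographically. For $x\in V(H)$ put
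$$\lambda(x)=(\delta_d(\hat x),\dots,\delta_1(\hat x)).$$
If $x<y$, let $j$ be the least level at which $\hat x$ and $\hat y$ share a block. Their digits are equal at all levels above $j$, and $\delta_j(\hat x)<\delta_j(\hat y)$. So $\lambda$ is strictly increasing.

### 5.3 The family $\mathcal F$

Call a quadruple of digits *good* if there are integers $t,t'\in[-U,U]$ such that $t+t'$ is $16$-sparse and all four values lie in
$$\operatorname{Rnd}(t)\cup\operatorname{Rnd}(-t)\cup\operatorname{Rnd}(t')\cup\operatorname{Rnd}(-t').$$
The number of good quadruples is at most
$$\kappa^4\,(2U+1)\,(2s+3)^{16}\,(8s+12)^4=K\,s^{O(1)}.$$

Let $\mathcal F\subseteq L^4$ consist of the quadruples of labels whose digits form a good quadruple at all but at most ten levels. This set depends only on $m$. We have $K^d\le4^dKN$ and $d=O(\sqrt{\log N/\log\log N})$. Therefore
$$|\mathcal F|\le(d+1)^{10}\,|\Delta|^{40}\,\big(Ks^{O(1)}\big)^d\le N\,K^{O(1)}s^{O(d)}=m\cdot2^{O(\sqrt{\log m\log\log m})}.$$

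It remains to show that every edge $xy$ of $H$ gives a member of $\mathcal F$. Let $p_1,p_2,p_5,p_6$ be the representatives of $x^*,x,y,y^*$, respectively. Let $p_3$ and $p_4$ be the ports of the edge $xy$ at $x$ and at $y$. Some of these ports may coincide. Call the five pairs $p_ip_{i+1}$ *links*. The links $p_1p_2$ and $p_5p_6$ are top chords, $p_3p_4$ is a chord, and each of $p_2p_3$ and $p_4p_5$ lies in one cluster.

For each link, discard the least level at which its ports share a block, and the least level at which they share a cell. At most ten levels are discarded. We show that the digits of $p_1,p_2,p_5,p_6$ form a good quadruple at every remaining level $j\ge1$.

At such a level, the following holds:

$(\dagger)$ If the ports of a link share a block, and one of them lies in a non-special sub-block, then they share a sub-cell.

Indeed, they share a sub-block because $j$ was not discarded. This sub-block contains no cut, so they share a cell. Since $j$ was not discarded and cells are nested by Lemma 6(c), they share a sub-cell.

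Call $x$ *special* if $p_2$ lies in a special sub-block. Call $y$ special if $p_5$ does.

Suppose that $x$ is special. The chord $p_1p_2$ is active or lies within one sub-block. Either way, $p_1$ and $p_2$ both lie in frozen sub-blocks, and both values are $0$.

Suppose that $x$ is not special. Then its cluster lies in one block. By $(\dagger)$, the ports $p_2$ and $p_3$ share a sub-cell. So $I(p_2)=I(p_3)$, and the sub-block of $p_3$ is not special. Also $I(p_1)=\pm I(p_2)$, by (I3) if $p_1p_2$ is active, and by $(\dagger)$ and (I1) otherwise. By (2), for every $t\in I(p_3)$, the values at $p_1$ and $p_2$ lie in $\operatorname{Rnd}(t)\cup\operatorname{Rnd}(-t)$.

The same statements hold for $y$, with $p_6,p_5,p_4$ in place of $p_1,p_2,p_3$. So if at least one of $x,y$ is special, the quadruple is good, with a suitable $t$ and $t'=-t$.

If neither is special, consider the chord $p_3p_4$. If it is an active bottom chord, (I4) supplies $t$ and $t'$. Otherwise $I(p_4)=\pm I(p_3)$, by (I3) or by $(\dagger)$ and (I1). We then take any $t\in I(p_3)$ and $t'=-t$. In both cases the quadruple is good.

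This proves Theorem 3, and hence Theorem 1. ∎

## 6. Convex hosts: proof of Theorem 2

**(a)** It suffices to treat maximal outerplanar graphs. Order the vertices along the outer cycle and make every edge a top edge. Immediately after each vertex $x$, insert a new vertex $x^*$ and add the top edge $xx^*$. This is a two-page graph with at most $3n$ edges.

Take $L$ and $\mathcal F$ from Theorem 3 with $m=3n$, and place $L$ in order on a circle. Join the two middle entries of each member of $\mathcal F$, if they are distinct, and delete isolated points. This host has at most $|\mathcal F|$ edges and $2|\mathcal F|$ vertices. Since $\lambda$ preserves order, it gives a crossing-free copy of the outerplanar graph. ∎

**(b)** As in the outerplanar lower bound of [9], we count. Let the host have $e$ edges, and let $n$ be large in terms of $h$.

Consider the following $n$-vertex trees. A *hub* is adjacent to $2h$ *centres*. Each centre is also adjacent to the first vertices of three paths, its *legs*, each with at least two vertices. A centre together with its legs is a *branch*. There are $\Omega_h(n^{6h-1})$ possible multisets of leg sizes.

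Fix a crossing-free copy of such a tree. It uses all host vertices. Deleting any edge leaves two components, and each occupies an *arc*, meaning a set of cyclically consecutive vertices. Otherwise two paths with alternating ends would cross. Hence each branch, each leg, and each leg without its first vertex occupies an arc. In particular, the first vertex of a leg is at an end of the leg's arc.

Between cyclically consecutive legs there are $6h$ *gaps*, possibly empty. Each centre is next to one of its own legs in the cyclic order. So a gap contains at most three vertices, namely two centres and the hub.

The three legs of a branch are consecutive and are bordered by four gaps. The centre lies in one of these gaps, and one of the three legs does not border that gap. The edge from the centre to this leg therefore has one end in one of the four gaps and the other end next to a different one. Choose such an edge in every second branch around the circle. This gives $h$ host edges whose ends are associated with $2h$ distinct gaps.

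Let $S$ be the set of the $6h$ vertices at which the arcs of the legs begin, in clockwise order. A vertex in or next to a gap precedes the element of $S$ following that gap by $0$ to $4$ positions. So $S$ is determined by $h$ host edges, $2h$ offsets in $\{0,\dots,4\}$, and $4h$ further vertices. There are thus at most $(25e)^hn^{4h}$ possible sets $S$.

The set $S$ and the gap sizes determine the multiset of leg sizes. Consequently
$$4^{6h}(25e)^hn^{4h}=\Omega_h(n^{6h-1}),$$
which gives $e=\Omega_h(n^{2-1/h})$. ∎

## References

1. M. J. Bannister, Z. Cheng, W. E. Devanny, D. Eppstein. Superpatterns and universal point sets. *J. Graph Algorithms Appl.* 18 (2014).
2. B. Chazelle, L. J. Guibas. Fractional cascading: I. A data structuring technique. *Algorithmica* 1 (1986).
3. Y.-T. Chiang, C.-C. Lin, H.-I. Lu. Orderly spanning trees with applications. *SIAM J. Comput.* 34 (2005).
4. F. R. K. Chung, R. L. Graham. On graphs which contain all small trees. *J. Combin. Theory Ser. B* 24 (1978).
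5. L. Esperet, G. Joret, P. Morin. Sparse universal graphs for planarity. *J. London Math. Soc.* 108 (2023). arXiv:2010.05779.
6. S. Felsner, H. Schrezenmaier, F. Schröder, R. Steiner. Linear size universal point sets for classes of planar graphs. *Proc. SoCG* 2023.
7. N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.* 16 (1965).
8. H. de Fraysseix, J. Pach, R. Pollack. How to draw a planar graph on a grid. *Combinatorica* 10 (1990).
9. F. Frati, M. Hoffmann, C. D. Tóth. Universal geometric graphs. *Combin. Probab. Comput.* 32 (2023), 742–761. arXiv:2006.11262.
10. T. Gordon. Almost linear universal point sets for planar graphs. arXiv:2609.10916 (2026).
11. Z. He, N. Salia, C. Tompkins. Universal graphs for spanning trees. arXiv:2612.11535 (2026).
12. W. Krieger. On the subsystems of topological Markov chains. *Ergodic Theory Dynam. Systems* 2 (1982).
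13. N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.* 21 (1992).
14. M. Scheucher, H. Schrezenmaier, R. Steiner. A note on universal point sets for planar graphs. *J. Graph Algorithms Appl.* 24 (2020).
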